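\documentclass[]{article}

\usepackage{amsmath,amssymb,amsfonts,amsthm,mathrsfs}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue,linkcolor=blue]{hyperref}
\usepackage[top=1in, bottom=1in, left=1in, right=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}{Remark}
\newtheorem{assumption}{Assumption}
\numberwithin{equation}{section}

\renewcommand{\P}{\operatorname{\mathbb{P}}}
\newcommand{\E}{\operatorname{\mathbb{E}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cuU}{\mathscr{U}}
\newcommand{\Par}{\mathsf{P}}
\newcommand{\Qf}{\mathsf{Q}}
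\newcommand{\Ball}{\mathsf{B}}
\newcommand{\normal}{\mathsf{N}}
\newcommand{\bsigma}{{\boldsymbol\sigma}}

\begin{document}

\title{A short proof that local algorithms reach the Parisi value\\
for Maximum Cut and Minimum Bisection}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider a locally treelike $k$-regular graph on $n$ vertices, with $k$ large. El Alaoui,
Montanari and Sellke proved that, if the zero-temperature Parisi order parameter is strictly
increasing, local algorithms find cuts of size nearly $nk/4+n\Par_\star\sqrt{k/4}$ and bisections
of size nearly $nk/4-n\Par_\star\sqrt{k/4}$, where $\Par_\star\approx 0.763$ is the Parisi constant.
We give a short proof of this theorem. We first choose the output of a vertex, as a bounded function
of a Brownian motion, and then use its normalized martingale increments as messages. The output
is found by convex duality, and the value of the algorithm follows from a first order Taylor
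expansion. No stochastic differential equation, regularity estimate for the Parisi PDE or
spectral bound is needed. The proof also makes the radius explicit: as $k\to\infty$, radius $L$
suffices to come within $1/L$ of $\Par_\star$.
\end{abstract}

\section{Introduction}\label{sec:intro}

Let $G=(V,E)$ be a $k$-regular graph with $n$ vertices. The cut described by a vector
$\bsigma\in\{-1,+1\}^V$ contains $nk/4-nU_G(\bsigma)/2$ edges, where
\begin{equation}
U_G(\bsigma)=\frac1n\sum_{(i,j)\in E}\sigma_i\sigma_j\,.
\end{equation}
A maximum cut therefore maximizes $-U_G$, and a minimum bisection maximizes $U_G$ subject to
$\sum_i\sigma_i=0$. On a random regular graph, Dembo, Montanari and Sen \cite{DMS17} showed that both
maxima equal $(\Par_\star+o_k(1))\sqrt k$ with high probability as $n\to\infty$. The constant
$\Par_\star$ is the ground state energy of the Sherrington--Kirkpatrick (SK) model, and is given by the
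following formula \cite{AC17}.

\begin{definition}
Write $\cuU$ for the set of integrable functions $\gamma:[0,1)\to[0,\infty)$ that are non-decreasing
and right-continuous. For $\gamma\in\cuU$, let $\Phi_\gamma$ solve the Parisi PDE
$\partial_t\Phi+\frac12\big(\partial_{xx}\Phi+\gamma(t)(\partial_x\Phi)^2\big)=0$ with
$\Phi(1,x)=|x|$. Set
\begin{equation}
\Par(\gamma)=\Phi_\gamma(0,0)-\frac12\int_0^1t\gamma(t)\,\rmd t\,,\qquad
\Par_\star=\inf_{\gamma\in\cuU}\Par(\gamma)\,.
\end{equation}
\end{definition}

Following work of Subag \cite{Sub21} on spherical models, Montanari \cite{Mon21} and El Alaoui,
Montanari and Sellke \cite{AMS21} designed message passing algorithms that approach $\Par_\star$ in the
SK model when there is no overlap gap. At zero temperature this condition reads as follows.

\begin{assumption}\label{ass:frsb}
The infimum defining $\Par_\star$ is attained at a strictly increasing function $\gamma_*\in\cuU$.
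\end{assumption}

Proofs of Assumption~\ref{ass:frsb} appear in the recent preprints \cite{Che26,Ope26}. We do not rely on
them and keep it as a hypothesis. Our subject is the theorem of El Alaoui, Montanari and Sellke
\cite{AMS23} that, under the same hypothesis, local algorithms approach $\Par_\star$ on sparse graphs.
Below, $\Ball_i(\ell)$ is the subgraph induced by the vertices within distance $\ell$ of $i$, rooted at $i$.

\begin{definition}
An \emph{$\ell$-local algorithm} gives the vertices i.i.d.\ labels $(\omega_i)_{i\in V}$ and obtains each
$\sigma_i\in\{-1,+1\}$ by applying one fixed measurable function to the labeled ball $\Ball_i(\ell)$. It is
\emph{balanced} if $\P(\sigma_i=1)=1/2$ for all $i$.
\end{definition}

\begin{definition}
We call $G$ \emph{$(\ell,\eps)$-locally treelike} if there are at most $\eps n$ vertices $i$ for which
$\Ball_i(\ell+1)$ is not a tree.
\end{definition}

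\begin{theorem}\label{thm:main}
Suppose that Assumption~\ref{ass:frsb} holds, and let $\eta>0$ and $\ell_0=\lceil4/\eta\rceil$. There is
$k_0=k_0(\eta)\ge2$ such that, for all $\ell\ge\ell_0$ and $k\ge k_0$, there are two balanced $\ell$-local
algorithms with the following property. On every $(\ell,\eta/\sqrt k)$-locally treelike $k$-regular graph
$G$ with $n$ vertices, their outputs $\bsigma^1$ and $\bsigma^2$ satisfy each of the inequalities
\begin{equation}\label{eq:main}
\frac{U_G(\bsigma^1)}{\sqrt{k-1}}\ge\Par_\star-\eta\,,\qquad
-\frac{U_G(\bsigma^2)}{\sqrt{k-1}}\ge\Par_\star-\eta
\end{equation}
with probability at least $1-e^{-n\eta^2/(Ck)}$, where $C=72k^{2\ell+3}$.
\end{theorem}

This is the main theorem of \cite{AMS23}, with explicit $\ell_0$ and $C$, with $k_0$ independent of $\ell$,
and with no lower bound on $n$. It improves on the constant $2/\pi$ obtained earlier by Lyons \cite{Lyo17}.
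The approach of \cite{AMS23} was extended to constraint satisfaction problems by Chen, Huang and Marwaha
\cite{CHM23}.

In \cite{AMS23}, every vertex runs an Euler scheme for the diffusion attached to $\Phi_{\gamma_*}$. That proof
computes the edge correlation of the resulting martingales at finite degree and passes to continuous time
using regularity of the PDE. It identifies the limit through optimality identities for $\gamma_*$. Since the
martingales may leave $[-1,1]$, it also needs a spectral inequality to control the cost of clipping them.

Our proof avoids these steps by choosing the output first. The output is a smooth function $F$, with values
in $[-1,1]$, of the field $u\in\R^L$ received by a vertex and of private randomness. The messages are
$L$ orthonormal functions $f=(f_1,\dots,f_L)$ of the same data. At large degree $u$ behaves as a standard
Gaussian vector $g$, and the value of the algorithm is $\langle\E\{Fg\},\E\{Ff\}\rangle$. We read $g$ as the
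normalized increments of a Brownian motion $B$, and build $f$ from the martingale increments of $F$ itself. If
this martingale has second moment $t$ at time $t$, the value is $\E\{FB_1\}$ up to an error $1/L$. Finally, the
minimax theorem supplies an $F$ that nearly meets this constraint and has $\E\{FB_1\}$ near $\Par_\star$.
Apart from textbook results, the only input is the control formula for $\Phi_\gamma$ recalled in
Theorem~\ref{thm:AC}.

Several ingredients come from earlier work. Orthogonal martingale increments as messages, and the duality
between the second moment constraint and non-monotone order parameters, are from \cite{Mon21,AMS21}.
Messages on directed edges, their Gaussian limit and the randomized rounding are as in \cite{AMS23}, and our
Taylor expansion is the usual one of the cavity method \cite{MPV87}. Lemma~\ref{lem:sup}, and the device of
randomizing at time zero in order to apply the minimax theorem, adapt arguments of Mourrat \cite{Mou23};
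see also \cite{CGKLM26} at zero temperature. For the dense SK model, Herman, Chakrabarti, Kim and Ozgul
\cite{HCKO26} reach accuracy $\eps$ with $O(1/\eps)$ matrix--vector products, filling in the Brownian path
between products with independent Gaussians. This is the closest precedent for our use of Brownian bridges
and for the rate $1/L$. Their analysis rests on Euler--Maruyama and PDE estimates.

\begin{remark}
For even $n$, the output $\bsigma^1$ is easily made into an exact bisection. The concentration inequality of
Section~\ref{sec:finite} gives $|\sum_i\sigma^1_i|\le n^{2/3}$ with high probability as $n\to\infty$. Flipping at
most $n^{2/3}/2$ spins then changes $U_G$ by at most $kn^{-1/3}$.
\end{remark}

\begin{remark}
The algorithms use $O(nk\ell_0)$ arithmetic operations and evaluations of functions that depend only on
$\eta$. We prove that these functions exist, which is what Theorem~\ref{thm:main} requires. Unlike
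\cite{AMS23}, we do not express them through $\Phi_{\gamma_*}$.
\end{remark}

\paragraph{Organization of the paper.}
In Section~\ref{sec:MP} we define the algorithm for general $F$ and $f$ and compute its value on the tree.
In Section~\ref{sec:nonlin} we choose these functions and deduce Theorem~\ref{thm:main}.

\section{A message passing algorithm and its value}\label{sec:MP}

\subsection{Definition of the algorithm}\label{sec:algo}

Fix $L\ge1$. Let $\xi$ be a random element of a standard Borel space $\Xi$, and let $g\sim\normal(0,I_L)$ be
independent of $\xi$. The algorithm is specified by two functions, which do not depend on $k$.

\begin{definition}\label{def:adm}
Measurable functions $F:\Xi\times\R^L\to[-1,1]$ and $f=(f_1,\dots,f_L):\Xi\times\R^L\to\R^L$ form an
\emph{admissible pair of depth $L$} if the following hold.
\begin{enumerate}
\item $F(\xi,x)$ is $C^2$ in $x$, with first and second derivatives bounded on $\Xi\times\R^L$.
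\item $f(\xi,x)$ is bounded and continuous in $x$, and $f_\ell$ is a function of $\xi,x_1,\dots,x_{\ell-1}$ only.
\item The random variables $f_1(\xi,g),\dots,f_L(\xi,g)$ are orthonormal in $L^2$.
\end{enumerate}
With $F$ and $f$ evaluated at $(\xi,g)$, the \emph{value} of the pair is
\begin{equation}\label{eq:value}
\cE(F,f)=\big\langle\E\{Fg\},\E\{Ff\}\big\rangle=\sum_{\ell=1}^L\E\{Fg_\ell\}\E\{Ff_\ell\}\,.
\end{equation}
\end{definition}

The label $\omega_i=(\xi_i,s_i,r_i)$ of a vertex has three independent parts: a copy $\xi_i$ of $\xi$, a uniform
sign $s_i$, and a uniform point $r_i\in[-1,1]$. Let $\partial i$ be the set of neighbors of $i$. Each directed
edge carries a field $u_{i\to j}\in\R^L$ and a message $m_{i\to j}\in\R^L$, defined by
\begin{equation}\label{eq:messages}
u_{i\to j}=\frac1{\sqrt k}\sum_{v\in\partial i\setminus j}m_{v\to i}\,,\qquad
m_{i\to j}=s_i\,f(\xi_i,s_iu_{i\to j})\,.
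\end{equation}
By condition 2, coordinate $\ell$ of the messages involves only the coordinates of the fields that precede $\ell$.
Hence Eq.~\eqref{eq:messages} determines the coordinates one after another, on any $k$-regular graph. The output is
\begin{equation}\label{eq:output}
u_i=\frac1{\sqrt k}\sum_{v\in\partial i}m_{v\to i}\,,\qquad
z_i=s_i\,F(\xi_i,s_iu_i)\,,\qquad \sigma_i=\sign(z_i-r_i)\,.
\end{equation}

By induction on $\ell$, coordinate $\ell$ of $u_{i\to j}$ and of $u_i$ is determined by the labeled ball
$\Ball_i(\ell)$. So the algorithm is $L$-local. Given all the pairs $(\xi_v,s_v)$, the spins $\sigma_i$ are
independent with means $z_i$. Reversing all the signs $s_v$ preserves the law of the labels, and reverses every
field, every message and every $z_i$. Therefore $\E m_{i\to j}=0$ and $\E\sigma_i=\E z_i=0$, and the algorithm is
balanced on every graph.

\subsection{Analysis on the tree}

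We now run the algorithm on the infinite $k$-regular tree $T$, and fix an edge $(i,j)$ of $T$.

\begin{proposition}\label{prop:tree}
For every admissible pair,
\[
\lim_{k\to\infty}\frac{\sqrt k}{2}\E\{\sigma_i\sigma_j\}=\cE(F,f)\,.
\]
\end{proposition}

The message $m_{v\to i}$ depends only on the labels on the side of $v$ of the edge $(v,i)$. Consequently the
messages $(m_{v\to i})_{v\in\partial i}$ are i.i.d.\ and independent of $\omega_i$. This gives a Gaussian limit
for the fields.

\begin{lemma}\label{lem:clt}
If $\psi:\Xi\times\R^L\to\R$ is bounded, measurable, and continuous in its second argument, then
\[
\lim_{k\to\infty}\E\psi(\xi_i,s_iu_{i\to j})=\E\psi(\xi,g)\,.
\]
\end{lemma}

\begin{proof}
We prove this for functions $\psi$ of $\xi,x_1,\dots,x_\ell$, by induction on $\ell$. The case $\ell=0$ is trivial.
Assume the claim for $\ell-1$ and apply it to $\psi=f_af_b$ with $a,b\le\ell$. By condition 3, the covariance
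matrix of the first $\ell$ coordinates of a message tends to $I_\ell$. The messages entering $u_{i\to j}$ are i.i.d.,
centered, and bounded uniformly in $k$. By Lindeberg's central limit theorem, the first $\ell$ coordinates of
$u_{i\to j}$ converge in law to $\normal(0,I_\ell)$. The same is then true of $s_iu_{i\to j}$, which is independent of
$\xi_i$. Testing against the bounded continuous function $x\mapsto\E\psi(\xi,x)$ completes the induction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:tree}]
Write $\nabla$ for the gradient in $x$, and set
\[
Y_i=s_iF(\xi_i,s_iu_{i\to j})\,,\qquad Z_i=\nabla F(\xi_i,s_iu_{i\to j})\,.
\]
Define $Y_j,Z_j$ by exchanging $i$ and $j$. Since $u_i=u_{i\to j}+m_{j\to i}/\sqrt k$, Taylor's formula gives
\[
z_i=Y_i+\frac{\langle Z_i,m_{j\to i}\rangle}{\sqrt k}+O(1/k)\,,\qquad
z_j=Y_j+\frac{\langle Z_j,m_{i\to j}\rangle}{\sqrt k}+O(1/k)\,,
\]
where the implied constants depend only on $(F,f)$. The bounded triples $(Y_i,Z_i,m_{i\to j})$ and
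$(Y_j,Z_j,m_{j\to i})$ come from the two sides of the edge, so they are independent and identically distributed.
Also $\E Y_i=0$, by reversal of the signs. Multiplying the two expansions, we get
\[
\E\{\sigma_i\sigma_j\}=\E\{z_iz_j\}=\frac2{\sqrt k}\big\langle\E Z_i,\E\{Y_im_{i\to j}\}\big\rangle+O(1/k)\,.
\]
Now $Y_im_{i\to j}=(Ff)(\xi_i,s_iu_{i\to j})$, so Lemma~\ref{lem:clt} gives $\E\{Y_im_{i\to j}\}\to\E\{Ff\}$. It also gives
$\E Z_i\to\E\nabla F(\xi,g)$, which equals $\E\{Fg\}$ by Gaussian integration by parts.
\end{proof}

\section{The non-linearities and the Parisi value}\label{sec:nonlin}

The main task of this section is to construct admissible pairs whose value is close to $\Par_\star$.

\begin{proposition}\label{prop:pair}
Under Assumption~\ref{ass:frsb}, for every $L\ge1$ and $\eps>0$ there is an admissible pair of depth $L$ with
$\cE(F,f)>\Par_\star-1/L-\eps$.
\end{proposition}

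\subsection{The Parisi functional as a supremum}

Let $(B_t)_{t\in[0,1]}$ be a standard Brownian motion. We use the following formula, which is obtained from
It\^o's formula for step functions $\gamma$ and by $L^1$ continuity in general.

\begin{theorem}[{\cite[Corollary 2 and the paragraph after it]{AC17}}]\label{thm:AC}
For every $\gamma\in\cuU$,
\[
\Phi_\gamma(0,0)=\sup_\alpha\Big\{\E\Big|B_1+\int_0^1\gamma(t)\alpha_t\,\rmd t\Big|
-\frac12\int_0^1\gamma(t)\E\{\alpha_t^2\}\,\rmd t\Big\}\,,
\]
where $\alpha$ ranges over the $[-1,1]$-valued processes that are progressively measurable for the filtration of $B$.
\end{theorem}

Let $\theta$ be uniform on $[0,1]$ and independent of $B$, and let $\cF_t$ be generated by $\theta$ and
$(B_s)_{s\le t}$. Denote by $\cS$ the set of random variables $S=S(\theta,B)$ with values in $[-1,1]$. For $S\in\cS$, put
\begin{equation}
e_S=\E\{SB_1\}\,,\qquad q_S(t)=\E\big\{\E\{S\,|\,\cF_t\}^2\big\}\,.
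\end{equation}
Then $|e_S|\le1$, and $q_S$ is a non-decreasing function from $[0,1]$ to $[0,1]$. Both $e_S$ and $q_S(t)$ are
continuous in $S$ for the $L^2$ norm.

The role of $\theta$ is to make the set of pairs $(e_S,q_S)$ convex. Indeed, given $S_0,S_1\in\cS$ and $p\in(0,1)$, let
$S=S_0(\theta/p,B)$ if $\theta<p$, and $S=S_1((\theta-p)/(1-p),B)$ otherwise. Then
$(e_S,q_S)=p(e_{S_0},q_{S_0})+(1-p)(e_{S_1},q_{S_1})$.

For any $\rho\in L^1[0,1]$, of any sign, define
\begin{equation}\label{eq:Q}
\Qf(\rho)=\sup_{S\in\cS}\Big\{e_S+\frac12\int_0^1\rho(t)\big(q_S(t)-t\big)\,\rmd t\Big\}\,.
\end{equation}
This is a supremum of affine functions, and $|q_S(t)-t|\le1$. So $\Qf$ is convex and Lipschitz on $L^1$.

\begin{lemma}\label{lem:sup}
For every $\gamma\in\cuU$, we have $\Par(\gamma)=\Qf(\gamma)$.
\end{lemma}

\begin{proof}
The pair $(e_S,q_S)$ is the average over $\theta$ of the pairs associated with the functions $S(\theta,\cdot)$. Hence
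we may restrict the supremum in Eq.~\eqref{eq:Q} to functions $S$ of $B$ alone. For such $S$, let
$M_t=\E\{S\,|\,\cF_t\}$. In Theorem~\ref{thm:AC}, write $\E|W|=\sup_S\E\{SW\}$ and use
$\E\{S\alpha_t\}=\E\{M_t\alpha_t\}$. This gives
\[
\Phi_\gamma(0,0)=\sup_S\sup_\alpha\Big\{e_S+\int_0^1\gamma(t)\E\Big\{M_t\alpha_t-\frac{\alpha_t^2}2\Big\}\,\rmd t\Big\}
=\sup_S\Big\{e_S+\frac12\int_0^1\gamma(t)q_S(t)\,\rmd t\Big\}\,,
\]
because $\gamma\ge0$, so that $\alpha=M$ is optimal. Subtract $\frac12\int_0^1t\gamma(t)\,\rmd t$ to conclude.
\end{proof}

The next lemma is the only place where Assumption~\ref{ass:frsb} enters.

\begin{lemma}\label{lem:dual}
Under Assumption~\ref{ass:frsb}, there is a sequence $(S_N)_{N\ge1}$ in $\cS$ such that
\begin{equation}\label{eq:SN}
\liminf_{N\to\infty}e_{S_N}\ge\Par_\star\,,\qquad\text{and}\qquad
\lim_{N\to\infty}q_{S_N}(t)=t\quad\text{for all }t\in[0,1]\,.
\end{equation}
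\end{lemma}

\begin{proof}
We first show that $\Qf\ge\Par_\star$ on all of $L^1$. Let $\phi:[0,\infty)\to\R$ be Lipschitz with $\phi(0)=0$. For
small $\eps>0$ the map $y\mapsto y+\eps\phi(y)$ is non-decreasing and fixes $0$, so
$\gamma_*+\eps\,\phi\circ\gamma_*\in\cuU$. By Lemma~\ref{lem:sup},
\[
\Qf(\gamma_*+\eps\,\phi\circ\gamma_*)\ge\Par_\star=\Qf(\gamma_*)\,.
\]
Convexity extends this inequality to $\eps=1$. The functions $\phi\circ\gamma_*$ form a linear subspace of $L^1$.
For each $s\in[0,1)$ it contains $\min\{1,h(\gamma_*-\gamma_*(s))_+\}$, which tends to the indicator of $(s,1)$ as
$h\to\infty$, because $\gamma_*$ is strictly increasing. The subspace is therefore dense, and the claim follows from
the continuity of $\Qf$.

Next we use the minimax theorem \cite{Sio58}: if a function on a product of two convex sets is affine and continuous
in each variable, and the first set is compact, then the infimum over the first set and the supremum over the second
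can be exchanged. We apply it to the expression in Eq.~\eqref{eq:Q}. The first set is the weakly compact ball
$\{\rho\in L^2:\|\rho\|_2\le2N\}$, and the second is $\{(e_S,q_S):S\in\cS\}\subseteq\R\times L^2$. With $\id(t)=t$, we obtain
\[
\sup_{S\in\cS}\big\{e_S-N\|q_S-\id\|_2\big\}=\inf_{\|\rho\|_2\le2N}\Qf(\rho)\ge\Par_\star\,.
\]
Choose $S_N$ within $1/N$ of this supremum. Then $e_{S_N}\ge\Par_\star-1/N$, and $q_{S_N}\to\id$ in $L^2$ since
$e_{S_N}\le1$. By monotonicity, $q_{S_N}(t)$ lies between the averages of $q_{S_N}$ over $[t-h,t]$ and over $[t,t+h]$.
Letting $N\to\infty$ and then $h\to0$ gives $q_{S_N}(t)\to t$ for $t\in(0,1)$. The endpoints follow from monotonicity and
$0\le q_{S_N}\le1$.
\end{proof}

\subsection{Choosing the functions $F$ and $f$}

\begin{proof}[Proof of Proposition~\ref{prop:pair}]
Let $t_\ell=\ell/L$. Split $B$ into its normalized increments and the bridges between grid points:
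\[
g_\ell=\sqrt L\,(B_{t_\ell}-B_{t_{\ell-1}})\,,\qquad
\beta_\ell=\big(B_{t_{\ell-1}+t}-B_{t_{\ell-1}}-\sqrt L\,t\,g_\ell\big)_{0\le t\le1/L}\,,\qquad 1\le\ell\le L\,.
\]
The variables $\theta,\beta_1,g_1,\dots,\beta_L,g_L$ are independent, $g\sim\normal(0,I_L)$, and $\cF_{t_\ell}$ is generated
by $\theta,\beta_1,g_1,\dots,\beta_\ell,g_\ell$. We take $\xi=(\theta,\beta_1,\dots,\beta_L)$. The elements of $\cS$ are then
exactly the variables $F(\xi,g)$ with $F$ measurable and $|F|\le1$.

Any such $F$ can be smoothed by the Ornstein--Uhlenbeck semigroup. For $0<\delta<1$, set
\[
F^\delta(\xi,x)=\E_{g'}F\big(\xi,\sqrt{1-\delta^2}\,x+\delta g'\big)\,,\qquad g'\sim\normal(0,I_L)\,.
\]
Then $|F^\delta|\le1$. Differentiating the Gaussian kernel shows that $F^\delta$ satisfies condition 1 of
Definition~\ref{def:adm}. Moreover $F^\delta(\xi,g)\to F(\xi,g)$ in $L^2$ as $\delta\to0$. Since $e_S$ and $q_S(t)$ are
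continuous in $L^2$, we may assume that the sequence in Eq.~\eqref{eq:SN} has the form $S_N=F_N(\xi,g)$, with each $F_N$
satisfying condition 1. From now on we drop the index $N$, and $o(1)$ refers to $N\to\infty$ with $L$ fixed.

For $0\le\ell\le L$, let $M_\ell$ be the function obtained from $F$ by integrating out the variables $\beta_h,g_h$ with
$h>\ell$. It is bounded by $1$, continuous in $x$, and free of $x_{\ell+1},\dots,x_L$, and it satisfies
$M_\ell(\xi,g)=\E\{S\,|\,\cF_{t_\ell}\}$. The martingale increments $D_\ell=M_\ell-M_{\ell-1}$ are centered and orthogonal, with
\[
d_\ell^2:=\E\{D_\ell^2\}=q_S(t_\ell)-q_S(t_{\ell-1})=\frac1L+o(1)\,.
\]
For large $N$ we thus have $d_\ell>0$ for all $\ell$, and we obtain an admissible pair $(F,f)$ by setting
\begin{equation}\label{eq:f}
f_1=1\,,\qquad f_{\ell+1}=D_\ell/d_\ell\quad\text{for }1\le\ell\le L-1\,.
\end{equation}

It remains to compute its value. We have $|\E\{Ff_1\}|\le q_S(0)^{1/2}=o(1)$, and
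$\E\{Ff_{\ell+1}\}=d_\ell=L^{-1/2}+o(1)$. Substituting in Eq.~\eqref{eq:value} and using $|\E\{Fg_\ell\}|\le1$,
\[
\cE(F,f)=\frac1{\sqrt L}\sum_{\ell=2}^L\E\{Fg_\ell\}+o(1)=e_S-\frac1{\sqrt L}\E\{Fg_1\}+o(1)\,.
\]
Since $g_1$ is $\cF_{t_1}$-measurable and independent of $\cF_0$, we have
$\E\{Fg_1\}=\E\{D_1g_1\}\le d_1=L^{-1/2}+o(1)$. By Eq.~\eqref{eq:SN}, the lower limit of $\cE(F,f)$ as $N\to\infty$ is at
least $\Par_\star-1/L$. Taking $N$ large proves the proposition.
\end{proof}

\subsection{Finite graphs and proof of Theorem~\ref{thm:main}}\label{sec:finite}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $L=\ell_0$, so that $1/L\le\eta/4$. By Proposition~\ref{prop:pair}, there is an admissible pair of depth $L$ with
$\cE(F,f)>\Par_\star-\eta/3$. For $\kappa\in\{-1,+1\}$, the pair $(F,\kappa f)$ is admissible and has value
$\kappa\,\cE(F,f)$. Let $\bsigma$ be the output of the algorithm of Section~\ref{sec:algo} for this pair. The algorithm is
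balanced, and it is $\ell$-local for every $\ell\ge L$. The choice $\kappa=1$ will give $\bsigma^1$, and $\kappa=-1$ will
give $\bsigma^2$. Let $c_k$ denote $\kappa\E\{\sigma_i\sigma_j\}$ for an edge of the tree $T$. By
Proposition~\ref{prop:tree}, $\sqrt k\,c_k/2\to\cE(F,f)$, and in particular $c_k\to0$.

Call a vertex $i$ of $G$ \emph{bad} if $\Ball_i(L+1)$ is not a tree. Since $\ell\ge L$, at most $\eta n/\sqrt k$ vertices are
bad, so at most $\eta n\sqrt k/2$ edges join two bad vertices. Any other edge $(i,j)$ has an endpoint, say $i$, for which
$\Ball_i(L+1)$ is a copy of a ball of $T$. This ball contains $\Ball_i(L)$ and $\Ball_j(L)$, so
$\kappa\E\{\sigma_i\sigma_j\}=c_k$. An edge between two bad vertices contributes at least $-1\ge c_k-(1+|c_k|)$. Summing over
the $nk/2$ edges,
\[
\frac{\kappa\E U_G(\bsigma)}{\sqrt{k-1}}\ge\sqrt{\frac k{k-1}}\,\Big(\frac{\sqrt k\,c_k}2-\frac\eta2\big(1+|c_k|\big)\Big)\,.
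\]
The right-hand side does not depend on $G$ or $\ell$, and it tends to $\cE(F,f)-\eta/2>\Par_\star-5\eta/6$. Hence there is
$k_0(\eta)\ge2$ such that, for $k\ge k_0$ and both values of $\kappa$,
\begin{equation}\label{eq:mean}
\frac{\kappa\E U_G(\bsigma)}{\sqrt{k-1}}\ge\Par_\star-\frac{5\eta}6\,.
\end{equation}

Finally we use the bounded differences inequality \cite{McD89}: if $W$ is a function of $n$ independent variables, and
changing any one of them changes $W$ by at most $b$, then $\P(W\le\E W-t)\le e^{-2t^2/(nb^2)}$ for $t>0$. A label
$\omega_v$ affects only the spins in $\Ball_v(L)$. There are at most $k^{L+1}$ of these, and each changes $U_G$ by at most
$2k/n$. So we may take $W=\kappa U_G(\bsigma)$, $b=2k^{L+2}/n$ and $t=\eta/6\le\eta\sqrt{k-1}/6$. Together with
Eq.~\eqref{eq:mean}, this gives
\[
\P\Big(\frac{\kappa U_G(\bsigma)}{\sqrt{k-1}}<\Par_\star-\eta\Big)\le\exp\Big(-\frac{n\eta^2}{72k^{2L+4}}\Big)
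\le e^{-n\eta^2/(Ck)}\,.\qedhere
\]
\end{proof}

\end{document}
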